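\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\numberwithin{equation}{section}

\title{A short proof of the $C^0$-estimate for the Hessian-cscK equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Smith and Tong that the entropy of a solution of the Hessian-cscK equations controls its $C^0$ norm. This contains the Chen--Cheng $C^0$-estimate for constant scalar curvature K\"ahler metrics. We use one auxiliary Monge--Amp\`ere equation, whose density contains a logarithm of the unknown potential. The key step then reduces to evaluating a Laplacian at a maximum point, and no $L^\infty$ theory for Hessian equations is needed.
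\end{abstract}

\maketitle

\section{Introduction}

The a priori estimates of Chen and Cheng \cite{CC} for constant scalar curvature K\"ahler (cscK) metrics begin with the fact that the entropy controls both the potential and the volume form. Guo, Smith and Tong \cite[Theorem 3]{GST} extended this fact to a system which couples a complex Hessian equation to its linearization. Their proof localizes a regularized test function, applies the Alexandrov--Bakelman--Pucci (ABP) maximum principle, and then invokes the $L^\infty$ estimate of Dinew and Ko{\l}odziej \cite{DK} for Hessian equations. In this note, we show that all of these steps can be removed by changing the density of the auxiliary Monge--Amp\`ere equation.

We first recall the system. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $1\le k\le n$. Write $V=\int_X\omega^n$, $d\mu=\omega^n/V$ and $\omega_\varphi=\omega+\ddbar\varphi$. A smooth function $\varphi$ is \emph{admissible} if $\omega_\varphi^j\wedge\omega^{n-j}>0$ for $1\le j\le k$. For such $\varphi$, a real $(1,1)$-form $\chi$ and a function $v$, set
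\[
\tr_G\chi=k\,\frac{\chi\wedge\omega_\varphi^{k-1}\wedge\omega^{n-k}}{\omega_\varphi^k\wedge\omega^{n-k}},\qquad \Delta_G v=\tr_G(\ddbar v).
\]
Given a smooth real $(1,1)$-form $\alpha$, the Hessian-cscK equations are
\begin{equation}\label{eqn:system}
\left\{\begin{aligned}
&\omega_\varphi^k\wedge\omega^{n-k}=e^F\omega^n,\quad \sup_X\varphi=0,\\
&\Delta_G F=-\overline\alpha+\tr_G\alpha,
\end{aligned}\right.
\end{equation}
where $\varphi$ is admissible and $\overline\alpha$ is a constant, whose value is forced by the equations. The cscK equation is the case $k=n$, $\alpha=\ric(\omega)$.

We will use the following four classical facts. All of them are also used in \cite{GST}.

\begin{lemma}\label{lem:classical}
There are constants $a,C_0>0$, depending only on $(X,\omega)$, such that the following hold.
\begin{enumerate}
\item \textup{(G{\aa}rding \cite{G})} If $\varphi$ is admissible and $\chi$ is a positive $(1,1)$-form, then
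\[
\frac{\chi\wedge\omega_\varphi^{k-1}\wedge\omega^{n-k}}{\omega^n}\ge
\Big(\frac{\chi^k\wedge\omega^{n-k}}{\omega^n}\Big)^{\frac1k}
\Big(\frac{\omega_\varphi^k\wedge\omega^{n-k}}{\omega^n}\Big)^{\frac{k-1}k}.
\]
\item \textup{(Green's formula)} If $\varphi$ is smooth, $\omega_\varphi\wedge\omega^{n-1}>0$ and $\sup_X\varphi=0$, then $\int_X(-\varphi)\,d\mu\le C_0$.
\item \textup{(Tian \cite{T})} If $\psi$ is smooth, $\omega_\psi>0$ and $\sup_X\psi=0$, then $\int_Xe^{-a\psi}d\mu\le C_0$.
\item \textup{(Yau \cite{Y}, Ko{\l}odziej \cite{K})} If $\rho>0$ is smooth and $\int_X\rho\,d\mu=1$, there is a smooth $\psi$ with $\omega_\psi>0$, $\omega_\psi^n=\rho\,\omega^n$ and $\sup_X\psi=0$. Moreover, $\|\psi\|_\infty$ is bounded in terms of $(X,\omega)$ and an upper bound for $\int_X\rho^{2n}d\mu$.
\end{enumerate}
\end{lemma}

Ko{\l}odziej's estimate allows any exponent $p>1$ in place of $2n$. For $p>n$, the bound in (4) already follows from the Moser iteration in the standard proof of Yau's theorem (see \cite[\S3]{PSS}), so pluripotential theory is not needed.

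\section{\texorpdfstring{$C^0$}{C0}-estimate}

This section is devoted to the proof of the following theorem, which is \cite[Theorem 3]{GST} with the dependence of the constant made explicit.

\begin{theorem}\label{thm:main}
Let $(\varphi,F)$ be a smooth admissible solution of \eqref{eqn:system}. Suppose that
\[
-K\omega\le\alpha\le K\omega,\qquad \int_Xe^{\frac nkF}|F|\,d\mu\le E.
\]
Then $\|\varphi\|_\infty+\|F\|_\infty\le C$, where $C$ depends only on $(X,\omega)$, $k$, $K$ and $E$.
\end{theorem}

Let us first compare our argument with the earlier ones. Following \cite{CC}, one solves a Monge--Amp\`ere equation $\omega_\psi^n=c\,e^{\frac nkF}\sqrt{1+F^2}\,\omega^n$ and tries to bound $F-\lambda\varphi+\eps\psi$ from above. At a maximum point of this function, the equations bound $F$ but give no bound for $-\varphi$. This difficulty has been handled in several ways.
\begin{itemize}
\item In \cite{CC,GST}, it is handled by the ABP maximum principle.
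\item For $k=n$, Deruelle and Di Nezza \cite{DD} (see also \cite[\S4]{DJL}) keep the pointwise maximum principle and bound $\eps\psi-\lambda\varphi$ separately. This uses a relative form of Ko{\l}odziej's estimate \cite{DDL}, of which Liu \cite{L} gave a PDE version by De Giorgi iteration.
\item For $k=n$, Li and Wang \cite[Lemma 2.4]{LW} bound $\varphi$ by an integration by parts. They use the uniform exponential integrability of $\varphi$, which is special to K\"ahler potentials.
\item Guo and Phong \cite[Theorem 3]{GP} treat all $k$, as well as more general operators and degenerating background metrics. In place of $\sqrt{1+F^2}$ they use a power of $(\delta F-\varphi)_+$. Normalizing this weight requires an energy estimate, and bounding $F$ requires a mean value inequality. Each is proved with a further family of auxiliary equations.
\end{itemize}

We replace $\sqrt{1+F^2}$ by $\log(3+e^F-\varphi)$. This weight is large wherever $F$ or $-\varphi$ is large, so both are bounded at the maximum point. It also grows so slowly that the $L^1$ bound for $\varphi$ suffices to normalize it.

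The test function, the use of Lemma \ref{lem:classical}(3)--(4), and the final lower bound for $F$ are taken from \cite{CC,GST}. Auxiliary densities depending on $\varphi$ come from \cite{GPT,GP}, and $\log(-\varphi)$ is paired with the entropy in \cite[Lemma 2]{GP} to estimate sublevel sets. The contribution of this note is to put that logarithm into the auxiliary equation itself.

\subsection{Proof}
Throughout, $C$ denotes a constant with the dependence allowed in Theorem \ref{thm:main}. We set
\[
N=\frac nk\ge1,\qquad \lambda=K+1,\qquad b=2K+1.
\]
We start with two elementary inequalities for the linearized operator.

\begin{lemma}\label{lem:linear}
For every positive $(1,1)$-form $\chi$, we have
\begin{equation}\label{eqn:trace}
\tr_G\chi\ge k\,e^{-F/k}\Big(\frac{\chi^n}{\omega^n}\Big)^{1/n}.
\end{equation}
Moreover, for either choice of sign,
\begin{equation}\label{eqn:sub}
\Delta_G(\pm F-\lambda\varphi)\ge\tr_G\omega-kb.
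\end{equation}
\end{lemma}

\begin{proof}
The arithmetic-geometric mean inequality gives $(\chi^k\wedge\omega^{n-k}/\omega^n)^{1/k}\ge(\chi^n/\omega^n)^{1/n}$, so \eqref{eqn:trace} follows from Lemma \ref{lem:classical}(1). In particular, $\tr_G$ is nonnegative on nonnegative forms. Hence $|\tr_G\alpha|\le K\tr_G\omega$, and $\Delta_Gv\le0$ at a maximum point of any smooth function $v$.

By Stokes' theorem, the integrals of $1$, $\tr_G\omega$ and $\Delta_GF$ against $e^Fd\mu$ are $1$, $k$ and $0$. Integrating the second equation of \eqref{eqn:system} therefore gives $|\overline\alpha|\le kK$. Since $\Delta_G\varphi=k-\tr_G\omega$, we get
\[
\Delta_G(\pm F-\lambda\varphi)=\pm(\tr_G\alpha-\overline\alpha)+\lambda\tr_G\omega-\lambda k\ge\tr_G\omega-kb.\qedhere
\]
\end{proof}

We now define the auxiliary equation. Put
\[
h=3+e^F-\varphi,\qquad A=\int_Xe^{NF}\log h\,d\mu.
\]
Since $\log h>1$ and $\int_Xe^Fd\mu=1$, Jensen's inequality gives $A\ge1$. Applying $\log t\le t$ to $t=he^{-NF}$ gives $e^{NF}\log h\le NFe^{NF}+h$. Thus, by Lemma \ref{lem:classical}(2),
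\begin{equation}\label{eqn:A}
1\le A\le NE+4+C_0.
\end{equation}
By Lemma \ref{lem:classical}(4), there is a smooth $\psi$ with $\omega_\psi>0$ and
\begin{equation}\label{eqn:MA}
\omega_\psi^n=\rho\,\omega^n,\qquad \rho=A^{-1}e^{NF}\log h,\qquad \sup_X\psi=0.
\end{equation}
The main step is the following comparison between $\psi$ and the function $u=F-\lambda\varphi$.

\begin{lemma}\label{lem:key}
For every $\eps\in(0,1]$, we have
\[
u+\eps\psi\le C_\eps:=\lambda\exp\big(A(b/\eps)^n\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:trace} and \eqref{eqn:MA}, $\tr_G\omega_\psi\ge k(A^{-1}\log h)^{1/n}$. At a maximum point $x_0$ of $u+\eps\psi$, inequality \eqref{eqn:sub} then gives
\[
0\ge\Delta_G(u+\eps\psi)\ge(1-\eps)\tr_G\omega+\eps\tr_G\omega_\psi-kb\ge\eps k(A^{-1}\log h)^{1/n}-kb.
\]
So $\log h(x_0)\le A(b/\eps)^n$. Since $\psi\le0$ and $u\le\lambda(e^F-\varphi)\le\lambda h$, the maximum of $u+\eps\psi$ is at most $\lambda h(x_0)\le C_\eps$.
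\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eps=\min\{1,\frac{a}{2n(N+1)}\}$, so that $C_\eps\le C$ by \eqref{eqn:A}. Since $\varphi\le0$ and $N\lambda\ge1$, we have
\[
F\le u,\qquad NF-\varphi\le Nu,\qquad h\le(3+e^F)e^{-\varphi}.
\]
Together with $A\ge1$ and Lemma \ref{lem:key}, these give
\[
\rho\le e^{NF}h\le(3+e^u)e^{Nu}\le4e^{(N+1)(C_\eps-\eps\psi)}.
\]
Hence $\int_X\rho^{2n}d\mu\le C\int_Xe^{-a\psi}d\mu\le C$ by Lemma \ref{lem:classical}(3), and $\|\psi\|_\infty\le C$ by Lemma \ref{lem:classical}(4). Returning to Lemma \ref{lem:key}, we obtain
\begin{equation}\label{eqn:u}
F-\lambda\varphi\le C.
\end{equation}

Since $\varphi\le0$, this shows that $F\le C$. At a minimum point of $\varphi$ we have $\omega_\varphi\ge\omega$, and so $F\ge0$. Evaluating \eqref{eqn:u} at that point gives $\lambda\|\varphi\|_\infty\le C$.

Finally, at a maximum point of $-F-\lambda\varphi$, inequalities \eqref{eqn:sub} and \eqref{eqn:trace} give $kb\ge\tr_G\omega\ge ke^{-F/k}$, that is, $-F\le k\log b$. Therefore, on all of $X$,
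\[
-F\le-F-\lambda\varphi\le k\log b+\lambda\|\varphi\|_\infty\le C.\qedhere
\]
\end{proof}

\end{document}
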